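\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\bI}{\mathbf I}
\newcommand{\bN}{\mathbf N}
\newcommand{\bM}{\mathbf M}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\cone}{Cone}
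\DeclareMathOperator{\Hor}{Hor}

\begin{document}

\title[An integral Tanaka--Tseng equivalence]{Odd Sphere Bundles, Coisotropic Chains, and an Integral Form of the Tanaka--Tseng Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tanaka and Tseng proved that the Tsai--Tseng--Yau algebra $\cF_p$ of a symplectic manifold is equivalent to the mapping cone of $\om^{p+1}$ on real differential forms. We show that their map remains a quasi-isomorphism on coisotropic and isotropic rectifiable chains, and that it lifts from real to integral homology. This holds on every closed symplectic manifold, for every $p$ and in every degree, with no integrality assumption on $\om$. It follows that an integral homology class contains a coisotropic integral cycle exactly when its Poincar\'e dual is primitive, that Tseng--Yau's primitive homology of rectifiable chains is isomorphic to primitive cohomology, and that the Calabi--Yau pairing of $\cF_p$ counts intersection points. Examples show that the equivalence fails for finite chains.
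\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Tanaka and Tseng~\cite{TT} found a topological model for the $A_\infty$-algebras $\cF_p$, $0\le p\le n$, that Tsai, Tseng and Yau~\cite{TTY} attach to a symplectic manifold $(M^{2n},\om)$. Their main theorem gives an explicit quasi-isomorphism
\begin{equation}\label{eq.TT}
g:\cF_p\longrightarrow\cone(\om^{p+1})=\Omega(M)\oplus\theta\,\Omega(M),\qquad d\theta=\om^{p+1},
\end{equation}
and extends it to an $A_\infty$ map. If $[\om]$ is integral, the cone computes the real cohomology of a bundle $E_p\to M$ with fiber $S^{2p+1}$.

This is a statement about smooth forms with real coefficients. Behind de Rham cohomology there are chains, integer coefficients and intersection numbers, so two questions suggest themselves.
\begin{itemize}
\item[(1)] Does \eqref{eq.TT} come from an equivalence of complexes of geometric chains in $M$, and does it lift to integral homology?
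\item[(2)] Is the Calabi--Yau pairing on $\cF_p$ the intersection number of such chains?
\end{itemize}
For $p=0$ and integral $[\om]$, a complex of coisotropic and isotropic chains is proposed heuristically in~\cite[Section~5]{TT}. We answer both questions for all $p$ and all $\om$.

Let $M$ be closed. Call a subspace of $T_xM$ \emph{$p$-isotropic} if $\om$ has rank at most $2p$ on it, and \emph{$p$-coisotropic} if its symplectic orthogonal is $p$-isotropic. Write $\bN$ for the normal currents, $\bI_\ZZ$ for the integral currents, and $\bI_\RR$ for the real rectifiable currents with rectifiable boundary. For $A=\ZZ$ or $\RR$, put
\[
\cone_A(\om^{p+1})=\bN\oplus\theta\,\bI_A .
\]
Its cohomology lies in the exact sequence
\begin{equation}\label{eq.gysin}
\cdots\to H^j(M;\RR)\to H^j(\cone_A)\to H^{j-2p-1}(M;A)\xrightarrow{\om^{p+1}}H^{j+1}(M;\RR)\to\cdots .
\end{equation}
For $A=\ZZ$ it thus records torsion and the periods of $\om^{p+1}$, which \eqref{eq.TT} does not.

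In Section~\ref{sec.equiv} we define a complex $\cF_{p,A}$ of the shape proposed in~\cite{TT}. Its second half consists of the $p$-isotropic members of $\bI_A$. Its first half consists of the $p$-coisotropic real rectifiable currents $C$ with
\[
dC=C'+\om^{p+1}\wedge C_+,
\]
where $C'$ is rectifiable and $p$-coisotropic and $C_+\in\bI_A$ is coisotropic. Our main result is the following.

\begin{theorem}\label{thm.main}
Let $(M^{2n},\om)$ be a closed symplectic manifold, let $0\le p\le n$, and let $A=\ZZ$ or $\RR$. Then the formula for $g$ defines a quasi-isomorphism
\[
\cF_{p,A}\xrightarrow{\ \simeq\ }\cone_A(\om^{p+1}).
\]
In particular, $H^*(\cF_{p,\RR})$ is the filtered cohomology $F^pH^*(M)$.
\end{theorem}

Currents cannot be multiplied, so this is a statement about complexes; we do not construct $A_\infty$ operations on chains. The Calabi--Yau pairing does take a geometric form. We prove in Theorem~\ref{thm.int} that it is the weighted, signed count of the points where a $p$-coisotropic cocycle meets a generic Hamiltonian perturbation of a $p$-isotropic cycle.

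Theorem~\ref{thm.main} also bears on two older problems. The first asks which homology classes contain Lagrangian or coisotropic cycles. The Poincar\'e dual of such a class must be primitive. Schoen and Wolfson~\cite{SW} proved the converse for Lagrangian cycles in four-manifolds, and Wolfson~\cite{Wo} proved it for Lagrangian cycles in all dimensions when $[\om]$ is integral. Lin~\cite{Li} raised the coisotropic case and obtained a weak substitute, a closed primitive current whose support is not all of $M$. In dimension $n+p$, being $p$-isotropic is the same as being coisotropic. The next statement therefore settles the problem for integral currents.

\begin{corollary}\label{cor.cycles}
Let $M$ be closed and let $k\le n+p$. A class $a\in H_k(M;\ZZ)$ contains a $p$-isotropic integral cycle if and only if $a\cap[\om]^{p+1}=0$ in real homology. If a nonzero multiple of $[\om]$ is integral, the cycle can be taken to be a finite sum of Lipschitz simplices.
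\end{corollary}

The second problem concerns the primitive homology $PH_l(M)$ of coisotropic chains, which Tseng and Yau~\cite[Section~4]{TY} proposed as the dual of their cohomology $PH_d^{2n-l}(M)$. According to~\cite{An}, an early version of~\cite{Li} announced this duality under the hard Lefschetz condition. We need no such condition.

\begin{corollary}\label{cor.TY}
Let $M$ be closed, and define $PH_l(M)$ using real rectifiable chains. Then $PH_l(M)\cong PH_d^{2n-l}(M)$ for $n\le l<2n$.
\end{corollary}

One might hope for Theorem~\ref{thm.main} with finite chains, or with integer multiplicities on the chains $C$. Section~\ref{sec.examples} shows that both statements are false.

The main step of the proof is a filling theorem for $p$-isotropic integral cycles in $\RR^{2n}$. Wolfson's argument rests on Gromov's theorem on horizontal maps into contact manifolds~\cite{Gr}, and Lin observes that dimension counts seem to rule out such methods for coisotropic cycles. We get around this by working in $E_p$. It is a contact manifold of dimension $2(n+p)+1$, as is known from~\cite{Ya,Le}, and its Legendrian chains project to coisotropic chains. Over $\RR^{2n}$ this bundle always exists, and it supplies $p$-isotropic building blocks at every dyadic scale. We sum over scales as Young~\cite{Y1} does for nilpotent groups; see~\cite{BWY,Or} for horizontal integral currents. Our cycles need not lift to horizontal cycles, because their periods are arbitrary real numbers. We handle this by rounding at each scale, with an error small enough to be summed.

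\section{Recollections}

Throughout the paper we abbreviate
\[
N=n+p,\qquad q=2p+2,\qquad\psi=\om^{p+1},
\]
and we often omit the wedge sign.

\subsection{Form decomposition}
Let $L=\om\wedge$, and let $\Lambda$ be contraction with the Poisson bivector. A form of degree $i\le n$ is primitive if $L^{n-i+1}$ kills it. On $i$-forms,
\begin{equation}\label{eq.HL}
L^r\text{ is injective if }i+r\le n,\qquad L^r\text{ is surjective if }i+r\ge n.
\end{equation}
Consequently, for $i\le N+1$, every $i$-form can be written in exactly one way as
\begin{equation}\label{eq.split}
\alpha+\psi\beta,\qquad L^{N+1-i}\alpha=0.
\end{equation}

\begin{lemma}\label{lem.span}
The kernel of $L^r$ on $\bigwedge^iT_x^*M$ is spanned by the decomposable forms that it contains.
\end{lemma}

\begin{proof}
Let $P^k$ denote the primitive $k$-covectors. The nonzero spaces $L^sP^{i-2s}$ are pairwise inequivalent irreducible representations of the symplectic group, and $\ker L^r$ is the sum of those with $s<r+i-n$. A Darboux monomial with exactly $s$ conjugate pairs is killed by $\Lambda^{s+1}$ but not by $\Lambda^s$. So its last nonzero Lefschetz component lies in $L^sP^{i-2s}$. The span in question is invariant, and hence contains every summand of $\ker L^r$.
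\end{proof}

\subsection{The complex \texorpdfstring{$\cF_p$}{Fp} and the map \texorpdfstring{$g$}{g}}
As in~\cite[Section~5]{TT}, we apply the Lefschetz reflection $*_r$ to the second half of the complex. Then
\[
\cF_p^j=\begin{cases}\Omega^j\cap\ker L^{N+1-j}&0\le j\le N,\\ \Omega^{j-q+1}\cap\ker L^{p+1}&N<j\le 2N+1.\end{cases}
\]
For $C\in\cF_p^j$ with $j\le N$, write
\begin{equation}\label{eq.dC}
dC=C'+\psi C_+
\end{equation}
as in \eqref{eq.split}. Applying $L^{N+1-j}$ shows that $C_+$ is primitive, and $C'=0$ if $j=N$. The differential and the map $g$ are
\[
\delta C=\begin{cases}C'&j<N,\\-dC_+&j=N,\\-dC&j>N,\end{cases}
\qquad\qquad
g(C)=\begin{cases}C-\theta C_+&j\le N,\\-\theta C&j>N.\end{cases}
\]
The cone $\cC$ has differential $d(\eta+\theta\xi)=d\eta+\psi\xi-\theta\,d\xi$, where $\theta$ has degree $q-1$. The Calabi--Yau pairing of $C\in\cF_p^j$ and $I\in\cF_p^{2N+1-j}$, for $j\le N$, is $\int_MI\wedge C$.

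\subsection{Currents}
Our currents have compact support. We view them as forms with distribution coefficients, so that degree is codimension and $\pa=\pm d$. Mass is denoted by $\bM$. \emph{Rectifiable} currents have finite mass and real multiplicities. The complexes $\bN$ and $\bI_\ZZ$ compute real and integral homology~\cite[Section~4.4]{Fe}.

A current $T$ is \emph{$p$-isotropic} if $\psi T=0$. A current $T$ of degree $j\le N$ is \emph{$p$-coisotropic} if $L^{N+1-j}T=0$. For rectifiable $T$, these conditions say that almost every tangent plane has the property of the same name.

Let $M$ be closed. Allowing arbitrary currents in $\cF_p$ and $\cC$ gives complexes $\cF_{p,\cD}$ and $\cC_\cD$. The homotopy inverse of $g$ and the homotopy in~\cite[Section~3]{TT} are differential operators, so $g:\cF_{p,\cD}\to\cC_\cD$ is a quasi-isomorphism. The complex $\cF_p$ is elliptic~\cite[Section~3]{TTY}. It therefore has a parametrix~\cite[Section~6]{AB}:
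\begin{equation}\label{eq.param}
1=\delta H+H\delta+\Sigma,
\end{equation}
where $\Sigma$ is smoothing and $H$ is pseudodifferential of order at most $-1$. In particular, $\cF_p\to\cF_{p,\cD}$ is a quasi-isomorphism. Both $H$ and $\Sigma$ are norm limits of smoothing operators when viewed as maps from measures to $L^1$. So they take weakly null sequences of bounded mass to $L^1$-null sequences.

\section{Equivalence of complexes}\label{sec.equiv}

In this section $M$ is closed, and $A$ is $\ZZ$ or $\RR$.

\subsection{Definition of \texorpdfstring{$\cF_{p,A}$}{FpA}}

\begin{defn}
For $j>N$, let $\cF_{p,A}^j$ consist of the $p$-isotropic members of $\bI_A$ of dimension $2N+1-j$. For $j\le N$, let it consist of the $p$-coisotropic rectifiable currents $C$ of degree $j$ such that, in \eqref{eq.dC}, $C'$ is rectifiable and $C_+\in\bI_A$.
\end{defn}

Since $dC'=-\psi\,dC_+$, this is a subcomplex of $\cF_{p,\cD}$. The map $g$ embeds it in $\cC_A:=\cone_A(\psi)$. We will deduce Theorem~\ref{thm.main} from the following statement about the isotropic half.

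\begin{prop}\label{prop.iso}
Let $j>N$, and let $x=\eta+\theta\xi\in\cC_A^j$ satisfy $d\eta+\psi\xi=0$. Then $x\in\theta\xi'+d\cC_A^{j-1}$ for some $p$-isotropic $\xi'\in\bI_A$.
\end{prop}

The case $A=\RR$ is proved in the next subsection, and the case $A=\ZZ$ in Section~\ref{sec.fill}.

\subsection{Rectifiable representatives}
The next lemma is proved by iterated approximation, a method that Alberti and Marchese~\cite{AM} use for currents without constraints.

\begin{lemma}\label{lem.rect}
Let $y$ be a $p$-isotropic current such that $dy$ has finite mass. There is a $p$-isotropic rectifiable current $y'$ such that $y-y'$ is a coboundary in the second half of $\cF_{p,\cD}$. In particular, $y-y'$ is $d$-exact.
\end{lemma}

\begin{proof}
By \eqref{eq.param}, we may replace $y$ by $H\delta y+\Sigma y$, which lies in $L^1$. Fix a finite Darboux atlas and a basis of $\ker L^{p+1}$ as in Lemma~\ref{lem.span}. Up to an arbitrarily small $L^1$ error, $y$ is a finite sum of $p$-isotropic terms
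\[
x=t\,1_{B\times B'}\,du_1\cdots du_i ,
\]
whose masses add up to at most $c\,\bM(y)$. Here $t\in\RR$, the $(u,v)$ are linear coordinates in a chart, $B\times B'$ is a box, and $c$ is independent of $y$.

Cut $B$ into $m^i$ equal boxes. Over the center $u$ of each, place the cell $\{u\}\times B'$ with multiplicity $t\operatorname{vol}(B)/m^i$. The sum $x_m$ of these cells is $p$-isotropic and has mass comparable to that of $x$. The currents $e_m=x-x_m$ and $\delta e_m=-de_m$ have bounded mass and tend weakly to zero. Hence
\[
e_m-\delta He_m=H\delta e_m+\Sigma e_m\longrightarrow0\quad\text{in }L^1.
\]
Taking $m$ large and enlarging $c$, we obtain $y=R+\delta b+y_1$, where $R$ is rectifiable and $p$-isotropic, $y_1\in L^1$, and
\[
\bM(R)+\bM(b)\le c\,\bM(y),\qquad\bM(y_1)\le\tfrac12\bM(y).
\]
Repeat with $y_1$, and so on. The resulting series converge in mass, and a mass limit of rectifiable currents is rectifiable.
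\end{proof}

For $p=n$ every current is $p$-isotropic, so the lemma shows that $\bI_\RR$ computes real homology. By the five lemma, $\cC_\RR\to\cC_\cD$ is a quasi-isomorphism.

\begin{proof}[Proof of Proposition~\ref{prop.iso} for $A=\RR$]
By \eqref{eq.HL}, $\eta=\psi\nu$ for some current $\nu$. Then $x-d(\theta\nu)=\theta y$, where $y=\xi+d\nu$ is $p$-isotropic and $dy=d\xi$ is rectifiable. Lemma~\ref{lem.rect} gives a $p$-isotropic $\xi'\in\bI_\RR$ with $y-\xi'\in\delta\cF_{p,\cD}$. Since $g$ is a chain map, $x-\theta\xi'$ is exact in $\cC_\cD$. It is therefore exact in $\cC_\RR$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.main}}
We show that $\cC_A/g\cF_{p,A}$ is acyclic. Let $x=\eta+\theta\xi\in\cC_A^j$ satisfy $dx\in g\cF_{p,A}$. We must move $x$ into $g\cF_{p,A}$ by a coboundary. For $j>N$, this is Proposition~\ref{prop.iso}.

Suppose that $j\le N$, and put $r=N+1-j$. By assumption,
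\[
\gamma:=d\eta+\psi\xi
\]
is rectifiable and $L^{r-1}\gamma=0$. Adding coboundaries to $x$ does not change $\gamma$. We use the isotropic half of the theory for two other values of $p$.

{\bf Making $L^r\eta$ exact.} The current $L^r\eta$ has degree $n+(p+r)+1$, so it vanishes if $p+r>n$. Otherwise, consider $L^r\eta+\theta\xi$ as an element of $\cone_A(\om^{p+r+1})$. We have $d(L^r\eta)+L^r\psi\xi=L^r\gamma=0$. Proposition~\ref{prop.iso}, with $p+r$ in place of $p$, yields $\zeta\in\bN$ and $\nu\in\bI_A$ such that
\[
L^r\eta=d\zeta+L^r\psi\nu .
\]
Back in $\cC_A$, replace $x$ by $x-d(\theta\nu)$. In either case we now have $L^r\eta=d\zeta$ for some $\zeta$.

{\bf Making $\eta$ a $p$-coisotropic chain.} Since $(j-1)+r=N\ge n$, we can write $\zeta=L^r\mu$ for a current $\mu$. Then $\eta-d\mu$ is killed by $L^r$, and its differential has finite mass. Apply Lemma~\ref{lem.rect} with $\min(r-1,n)$ in place of $p$. We get a rectifiable $C$ such that $L^rC=0$ and $C-\eta$ is exact. This difference is normal, so it equals $d\mu'$ with $\mu'\in\bN$. Finally, $dC=\gamma-\psi\xi$ is the decomposition \eqref{eq.dC}. Hence $C\in\cF_{p,A}^j$ and $x+d\mu'=g(C)$.

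This proves that $g$ is a quasi-isomorphism. Comparing with $\cC_\cD$, we see that both inclusions
\begin{equation}\label{eq.zigzag}
\cF_{p,\RR}\longrightarrow\cF_{p,\cD}\longleftarrow\cF_p
\end{equation}
are quasi-isomorphisms, which is the last assertion. \qed

\section{Filling isotropic cycles}\label{sec.fill}

We now switch to homological notation. For a symplectic manifold $U$, let $\bI_k(U)$ and $\bN_k(U)$ be the integral and normal currents of dimension $k$, and put
\[
\cK_k(U)=\bI_k(U)\oplus\bN_{k-q+1}(U),\qquad\pa(T,Q)=(\pa T,\ \psi T-\pa Q).
\]
After changing signs according to degree, $\cK_k(M)$ is $\cC_\ZZ^{2N+1-k}$. The $p$-isotropic integral currents form a subcomplex $\bI^\psi\subset\cK$, through $T\mapsto(T,0)$. Proposition~\ref{prop.iso} for $A=\ZZ$ is the closed case of the following.

\begin{theorem}\label{thm.conn}
For every symplectic manifold $M$ and every $m\le N$, we have $H_m(\cK(M)/\bI^\psi(M))=0$.
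\end{theorem}

Its local content is a filling theorem. From here to the end of the section, $c$ denotes constants that depend only on $n$ and $p$.

\begin{theorem}\label{thm.fill}
Let $q-1\le k<N$ and $T\in\bI_k^\psi(\RR^{2n})$. Suppose that $(T,0)=\pa w_0$, where $w_0\in\cK_{k+1}(\RR^{2n})$ is supported in the unit ball. Then $T=\pa S$ for some $S\in\bI^\psi_{k+1}(\RR^{2n})$ supported in the ball of radius $c$.
\end{theorem}

\subsection{From local to global}

\begin{lemma}\label{lem.local}
Let $U\mapsto\cA(U)$ be a covariant functor from the open subsets of a manifold to nonnegatively graded chain complexes. Assume that it commutes with directed unions and has Mayer--Vietoris sequences. Assume also that each point of each open set $W$ has a neighborhood $U\subset W$ such that $H_m\cA(U)\to H_m\cA(W)$ is zero for $m\le N$. Then $H_m\cA(W)=0$ for all $W$ and all $m\le N$.
\end{lemma}

\begin{proof}
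Induct on $m$. If $H_{m-1}\cA$ vanishes on all open sets, then
\[
H_m\cA(U)\oplus H_m\cA(U')\to H_m\cA(U\cup U')
\]
is always onto. So $H_m\cA(W)$ is generated by the images of the $H_m\cA(U)$, for $U$ in any open cover of $W$. Use the cover given by the hypothesis.
\end{proof}

On $\RR^{2n}$ put $\lambda=\sum x_i\,dy_i$. On a ball, the only homology of $\cK$ in positive degrees is a copy of $\RR$ in degree $q-1$. It is detected by
\[
\ell(T,Q)=T(\lambda\om^p)-Q(1),
\]
which vanishes on boundaries.

\begin{proof}[Proof of Theorem~\ref{thm.conn}, assuming Theorem~\ref{thm.fill}]
Restricting a current to almost any sublevel set of a smooth function preserves normality, integrality and the equation $\psi T=0$. So $\cK$ and $\bI^\psi$ have short exact Mayer--Vietoris sequences, and hence so does $\cK/\bI^\psi$. It remains to check the local hypothesis of Lemma~\ref{lem.local}.

The quotient is zero in degrees below $q-1$. Let $q-1\le m\le N$, and let $x\in\cK_m$ be supported in a small Darboux ball, with $\pa x\in\bI^\psi$. If $m\ge q$, Theorem~\ref{thm.fill} and rescaling give $S\in\bI^\psi_m$ with $\pa S=\pa x$, in a ball $c$ times larger. Then $x-S$ is a cycle in that ball, hence a boundary.

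If $m=q-1$, every $m$-dimensional current is $p$-isotropic, so we may take $x=(0,Q)$. This is a cycle. Since $p+1\le n$, some integer multiple of a small round sphere in $\CC^{p+1}\subset\CC^n$ has the same value of $\ell$, and so is homologous to $x$.
\end{proof}

\subsection{The sphere bundle as a contact manifold}\label{sec.contact}
Suppose that $\om$ is the curvature of a principal $\RR/\ZZ$-bundle. Let $\pi:E_p\to M$ be the associated bundle with fiber $S^{2p+1}\subset\CC^{p+1}$. Write $z_i=|z_i|e^{2\pi\sqrt{-1}\,t_i}$ and $\alpha_0=\sum|z_i|^2dt_i$. As $\lambda$ runs over the local connection forms, the forms $\lambda+\alpha_0$ glue to a form $\alpha$ on $E_p$.

The space $E_p$ is a circle bundle over $M\times\CC P^p$, with connection $\alpha$ and curvature $\om+h$, where $h$ is the Fubini--Study form. So $\alpha$ is a contact form, and $\dim E_p=2N+1$. Since $h^{p+1}=0$, the form
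\[
\vartheta=\alpha\wedge\sum_{i=0}^p\om^i(-h)^{p-i}
\]
satisfies $d\vartheta=\psi$. We orient the fibers so that $\vartheta$ has integral $1$ on them. With $(Z\res\vartheta)(\eta)=Z(\vartheta\wedge\eta)$, we get a chain map
\[
\Pi:\bI(E_p)\to\cK(M),\qquad\Pi Z=\bigl(\pi_\#Z,\ \pi_\#(Z\res\vartheta)\bigr).
\]

Call a singular simplex $f$ in a contact manifold \emph{horizontal} if it is Lipschitz for a Carnot--Carath\'eodory metric. Let $\Hor$ denote the chain complex of such simplices. In $E_p$ they satisfy $f^*\vartheta=0$ almost everywhere, and hence $f^*\psi=df^*\vartheta=0$. Thus
\begin{equation}\label{eq.hor}
\Pi\text{ takes horizontal chains into }\bI^\psi(M).
\end{equation}

We need one result on horizontal maps. \emph{For $k<N$, every Lipschitz map from $S^k$ to the Heisenberg group $\RR^{2N+1}$, with its Carnot--Carath\'eodory metric, extends to a Lipschitz map of the ball.} This is due to Gromov~\cite[Section~3.5]{Gr}; a detailed proof is given by Wenger and Young~\cite{WY}. We use it in the following form.

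\begin{lemma}\label{lem.gromov}
For a contact manifold $Y^{2N+1}$, the map $H_k\Hor(Y)\to H_k(Y;\ZZ)$ is bijective for $k<N$ and onto for $k=N$.
\end{lemma}

\begin{proof}
Subdivision preserves horizontality, so singular chains modulo $\Hor$ have Mayer--Vietoris sequences. Every point has arbitrarily small neighborhoods contactomorphic to all of $\RR^{2N+1}$. Indeed, let $\chi_t$ be the flow of the contact dilation field, and let $\chi_t'$ be the flow obtained by cutting off its contact Hamiltonian outside a small neighborhood of $0$. Then $\lim_{t\to\infty}\chi_t'\chi_{-t}$ is the required embedding. In $\RR^{2N+1}$, a reduced horizontal cycle of dimension less than $N$ can be coned off, one simplex at a time, by the extension theorem. Now apply Lemma~\ref{lem.local}.
\end{proof}

\subsection{A lattice model}
Take $M=\RR^{2n}$, so that $E_p$ is $Y=\RR^{2n}\times S^{2p+1}$ with $\alpha=\lambda+\alpha_0$. The group $\Gamma=\ZZ^{2n}$ acts on $Y$ by
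\[
(a,b)\cdot(x,y,z)=\bigl(x+a,\ y+b,\ e^{-2\pi\sqrt{-1}\,a\cdot y}z\bigr),
\]
preserving $\alpha$ and $\vartheta$. The map
\[
\sigma(x,y,z)=\bigl(2x,\ 2y,\ (z_i^4/|z_i|^3)_i\bigr)
\]
is locally Lipschitz and multiplies $\alpha$ by $4$ along every Lipschitz curve. So it preserves horizontal simplices. It also satisfies $\sigma\gamma=(2\gamma)\sigma$ for $\gamma\in\Gamma$; we call maps with this property \emph{twisted equivariant}. Let $D$ be pushforward by $v\mapsto2v$ on $\RR^{2n}$. It extends to the chain map $D(T,Q)=(DT,2^qDQ)$ of $\cK$.

A \emph{cubical chain} is a finite combination of faces of the unit grid. For each oriented face $e$ we define two integral currents in $\pi^{-1}(e)$. The first is $\hat e=S^{2p+1}\times e$, which satisfies
\[
\Pi\hat e=(0,e),\qquad\pa\hat e=-\widehat{\pa e}.
\]
The second is a current $\tilde e$ with $\pi_\#\tilde e=e$. We construct it by induction on $\dim e$, so that for every cubical subcomplex $X$, the span $\cL(X)$ of the $\tilde e$ and $\hat e$ with $e\subset X$ is a subcomplex computing $H_*(\pi^{-1}X;\ZZ)$.

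Fix $z_*\in S^{2p+1}$. By induction there is an integral current $Z$ in $\pi^{-1}(\pa e)$ such that $\tilde e:=e\times\{z_*\}-Z$ has boundary in $\cL(\pa e)$. We have $\pi_\#Z=0$ for dimension reasons. The currents $\tilde e$ and $\hat e$ form a basis of $H_*(\pi^{-1}e,\pi^{-1}\pa e)$, so the five lemma completes the inductive step. We make this choice once in each $\Gamma$-orbit and translate.

The result is a quasi-isomorphism $\iota:\cL\hookrightarrow\bI(Y)$, where $\cL$ is a complex of finitely generated free $\ZZ[\Gamma]$-modules. Its elements are the sums $\tilde P+\hat Q$, where $P$ and $Q$ are integer cubical chains. Allowing $Q$ to have real coefficients gives a larger complex $\cL^\RR$, on which $\Pi$ is injective. We use the norms
\[
|\tilde P+\hat Q|=\bM(P)+\bM(Q),\qquad|(T,Q)|=\bM(T)+\bM(Q).
\]

\begin{lemma}\label{lem.blocks}
There are chain maps $\Phi:\cL_{\le N}\to\bI^\psi$ and $s:\cL\to\cL$, and maps $G:\cL_{\le N}\to\cK$ and $K:\cL_{<N}\to\bI^\psi$ of degree one, such that
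\[
\pa G+G\pa=\Pi-\Phi,\qquad\pa K+K\pa=\Phi s-D\Phi .
\]
Each of $\Pi,\Phi,s,G,K$ has norm at most $c$, and takes chains over the ball of radius $\rho\ge1$ to chains over the ball of radius $c\rho$.
\end{lemma}

\begin{proof}
Let $F$ be a free $\ZZ[\Gamma]$-complex in degrees $0,\dots,m$. By Lemma~\ref{lem.gromov}, the cone of $\Hor(Y)\to\bI(Y)$ is acyclic in degrees at most $N$. So the map $[F,\Hor(Y)]\to[F,\bI(Y)]$ of equivariant homotopy classes is onto if $m\le N$ and injective if $m<N$. The same holds for twisted equivariant maps.

Hence there is an equivariant $\phi:\cL_{\le N}\to\Hor(Y)$ that becomes homotopic to $\iota$ in $\bI(Y)$. Put $\Phi=\Pi\phi$, and obtain $G$ by applying $\Pi$ to the homotopy. Since $\iota$ is a quasi-isomorphism, there is a twisted equivariant $s$ with $\iota s\simeq\sigma_\#\iota$. Then $\phi s$ and $\sigma\phi$ are homotopic in $\bI(Y)$. Their restrictions to $\cL_{<N}$ are therefore homotopic in $\Hor(Y)$. Applying $\Pi$ to this homotopy gives $K$. By \eqref{eq.hor}, $\Phi$ and $K$ take values in $\bI^\psi$. The bounds hold because each map is equivariant or twisted equivariant, and there are finitely many orbits of generators.
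\end{proof}

We also need to pass from $\cK$ back to the lattice. For this we use the deformation theorem~\cite[Section~29]{Si} in the following form. \emph{If $T$ is normal and $\pa T$ is cubical, then $T=P+\pa U$ with $P$ cubical and}
\[
\bM(P)+\bM(U)\le c\,(\bM(T)+\bM(\pa T)).
\]
\emph{The currents $P$ and $U$ lie within distance $c$ of the support of $T$, and they are integral if $T$ is.} The usual third term is absent because the retraction in~\cite{Si} fixes the skeleton that contains $\pa T$.

\begin{lemma}\label{lem.approx}
Let $x\in\cK_m(\RR^{2n})$ and $z\in\cL_{m-1}$ satisfy $\pa x=\Pi z$. There are $y\in\cL_m^\RR$ and $w\in\cK_{m+1}(\RR^{2n})$ with
\[
x=\Pi y+\pa w,\qquad\pa y=z,\qquad|y|+|w|\le c\,(|x|+|z|).
\]
If $x$ and $z$ lie over the ball of radius $\rho\ge1$, then $y$ and $w$ lie over the ball of radius $c\rho$.
\end{lemma}

\begin{proof}
Write $x=(T,Q)$. Then $\pa T$ is cubical, so $T=P+\pa U$ as above. Define $Q_1$ by
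\[
x-\Pi\tilde P-\pa(U,0)=(0,Q_1).
\]
Taking boundaries gives $(0,-\pa Q_1)=\Pi(z-\pa\tilde P)$. An element of $\Pi\cL$ with zero first component has a cubical second component. So we may deform again and write $Q_1=Q_2+\pa W$. Take $y=\tilde P+\hat Q_2$ and $w=(U,-W)$. The bounds follow from those of the deformation theorem, and $\pa y=z$ because $\Pi$ is injective.
\end{proof}

The map $\Phi$ is defined only on $\cL$, whereas Lemma~\ref{lem.approx} produces elements of $\cL^\RR$. The next lemma closes this gap. Its proof is in the Appendix. Put $\kappa=1/(2n+1)$.

\begin{lemma}\label{lem.round}
Let $Q$ be a real cubical $d$-chain, $d<2n$, in a lattice cube of side $R=2^J$. Assume that $\pa Q$ has integer coefficients, and that $Q(1)\in\ZZ$ if $d=0$. Then there is a real cubical chain $W$ in the same cube such that $Q-\pa W$ has integer coefficients and
\[
\bM(\pa W)\le c\,(J+1)\,\bM(Q),\qquad\bM(W)\le c\,R^{1-\kappa}\bigl(\bM(Q)+R^{d+1}\bigr).
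\]
\end{lemma}

\subsection{Proof of Theorem~\ref{thm.fill}}
Put $T_j=D^jT$, so that $\bM(T_j)=2^{jk}\bM(T)$. The constants hidden in $\lesssim$ may depend on $T$ and $w_0$, but not on $j$. Every chain constructed with index $j$ will lie over the ball of radius $c2^j$.

{\bf Approximation at one scale.} We claim that there are cycles $z_j\in\cL_k$ and chains $w_j\in\cK_{k+1}$ with
\begin{equation}\label{eq.scale}
T_j=\Phi z_j+\pa w_j,\qquad|z_j|+|w_j|\lesssim2^{j(k+1-\kappa)}.
\end{equation}
For $j=0$, take $z_0=0$ and the given $w_0$. For $j>0$, Lemma~\ref{lem.approx} with $z=0$ gives $T_j=\Pi y+\pa w$, where $y=\tilde P+\hat Q$ is a cycle of $\cL^\RR$ and $|y|+|w|\lesssim2^{jk}$. Here $Q$ has dimension $d=k-q+1$. Its boundary has integer coefficients, because $\widehat{\pa Q}=\pa\tilde P$.

If $d=0$, we must also check that $Q(1)\in\ZZ$. Since $k\ge1$, the cycle $P$ bounds an integer cubical chain $P_1$, and $\pa\tilde P_1=\tilde P+\hat Q_1$ for an integer chain $Q_1$. Now $T_j=\pa D^jw_0$, so $\Pi(y-\pa\tilde P_1)=(0,Q-Q_1)$ is a boundary in $\cK$. Applying $\ell$ gives $Q(1)=Q_1(1)\in\ZZ$.

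Take $W$ from Lemma~\ref{lem.round}, with $R$ comparable to $2^j$, and set
\[
z_j=y+\pa\hat W\in\cL_k,\qquad w_j=w-\Pi\hat W+Gz_j.
\]
Since $d+1\le k$, the estimates of that lemma give \eqref{eq.scale}.

{\bf Comparison of consecutive scales.} By \eqref{eq.scale} and Lemma~\ref{lem.blocks}, we have $\Pi(z_{j+1}-sz_j)=\pa x_j$, where
\[
x_j=Dw_j-w_{j+1}-Kz_j+G(z_{j+1}-sz_j),\qquad|x_j|\lesssim2^{j(k+1-\kappa)}.
\]
Lemma~\ref{lem.approx} gives a chain $\tilde P+\hat Q\in\cL_{k+1}^\RR$ with boundary $z_{j+1}-sz_j$ and the same bound on its norm. This $Q$ has positive dimension and integer boundary. Round it by Lemma~\ref{lem.round}, using only the first estimate. We obtain $y_j\in\cL_{k+1}$ with
\[
\pa y_j=z_{j+1}-sz_j,\qquad|y_j|\lesssim(j+1)\,2^{j(k+1-\kappa)}.
\]

{\bf Summation.} Since $k+1\le N$, we can define $p$-isotropic integral currents
\[
Z_j=D^{-j}\Phi z_j,\qquad S_j=D^{-j-1}(\Phi y_j+Kz_j).
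\]
They lie in the ball of radius $c$, and
\[
\pa S_j=Z_{j+1}-Z_j,\qquad\bM(S_j)\lesssim(j+1)\,2^{-j\kappa}.
\]
We have $Z_0=0$. By \eqref{eq.scale}, $T-Z_j$ bounds a current of mass $\lesssim2^{-j\kappa}$, so $Z_j\to T$. The series $S=\sum_jS_j$ converges in mass. Its sum is rectifiable with integer multiplicities, $\psi S=0$, and $\pa S=T$. \qed

\medskip
This completes the proofs of Theorem~\ref{thm.conn}, Proposition~\ref{prop.iso} and Theorem~\ref{thm.main}.

\section{Homology and intersection}

In this section $M$ is again closed, except in Example~\ref{ex.local}.

\subsection{Coisotropic cycles}

\begin{proof}[Proof of Corollary~\ref{cor.cycles}]
The condition is clearly necessary. If it holds, then by \eqref{eq.gysin} the class $a$ lifts to $H^{2N+1-k}(\cC_\ZZ)$. By Theorem~\ref{thm.main}, the lift is represented by $\theta T$ for a $p$-isotropic integral cycle $T$, which then represents $a$.

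Now suppose that $[\om]$, after scaling, comes from $u\in H^2(M;\ZZ)$. Then $a\cap u^{p+1}$ is torsion, and it becomes zero when $u$ and $\om$ are replaced by a suitable multiple. By the integral Gysin sequence, $a$ lifts to $H_k(E_p;\ZZ)$. Represent the lift by a horizontal cycle, using Lemma~\ref{lem.gromov}, and apply \eqref{eq.hor}.
\end{proof}

\begin{remark}
The equation $\psi T=0$ passes to weak limits. So, by Federer--Fleming compactness, each class in Corollary~\ref{cor.cycles} contains a cycle of least mass among its $p$-isotropic integral representatives.
\end{remark}

\subsection{Primitive homology}
The group $PH_d^k(M)$ of~\cite{TY} consists of the closed primitive $k$-forms, modulo those that are differentials of primitive forms. A rectifiable current is primitive exactly when it is coisotropic. The same definition with rectifiable currents in place of forms gives $PH_{2n-k}(M)$.

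\begin{proof}[Proof of Corollary~\ref{cor.TY}]
Put $k=2n-l$ and $p=n-k$. Both groups map to the group $PH_\cD^k$ defined in the same way with arbitrary currents. We show that both maps are bijective.

The closed primitive currents of degree $k$ are the cocycles in $\cF_{p,\cD}^{N+1}$. The coboundaries there have the form $dC_+$ with $C_+$ primitive. So both maps are onto, by \eqref{eq.zigzag}.

Next, a current of degree $k-1$ is primitive exactly when it is $(p+1)$-isotropic. Thus a closed primitive current of degree $k$ is trivial in one of the three groups exactly when it is a coboundary in the second half of the corresponding version of $\cF_{p+1}$. So both maps are injective, by \eqref{eq.zigzag} for $p+1$.
\end{proof}

\subsection{The Calabi--Yau pairing as an intersection number}
Let $(\varphi_b)_{b\in B}$ be a smooth family of Hamiltonian diffeomorphisms, with $B$ open in a Euclidean space, such that $b\mapsto\varphi_b(x)$ is a submersion for each $x\in M$. For example, choose functions $f_i$ whose differentials span $T^*M$, and take the time-one flows of $\sum b_if_i$ for small $b$.

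Let $I$ and $C$ be rectifiable currents of complementary dimensions. Write each as a countable sum of disjoint Borel pieces of oriented $C^1$ submanifolds, with multiplicities. Let $\#(I\cap C)$ be the sum, over the points where the pieces meet, of the product of the two multiplicities and the local sign. We fix the sign convention so that $\#(I\cap C)=\int_MI\wedge C$ for transverse submanifolds.

\begin{theorem}\label{thm.int}
Let $j\le N$, and let $C\in\cF_{p,\RR}^j$ and $I\in\cF_{p,\RR}^{2N+1-j}$ be cocycles. For almost every $b$, the pieces of $\varphi_{b\#}I$ and $C$ meet transversally, the sum $\#(\varphi_{b\#}I\cap C)$ converges absolutely, and it equals the Calabi--Yau pairing of $[C]$ and $[I]$ in $F^pH^*(M)$.
\end{theorem}

\begin{proof}
Let $\rho\in C_c^\infty(B)$. The map $(b,x)\mapsto(x,\varphi_bx)$ is a submersion, so $I_\rho=\int\rho(b)\,\varphi_{b\#}I\,db$ is a smooth form. It is closed and $p$-isotropic. Let $X$ and $X'$ be submanifolds carrying pieces of $I$ and $C$. The set
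\[
Z=\{(b,x,x')\in B\times X\times X':\varphi_bx=x'\}
\]
is a $C^1$ manifold of dimension $\dim B$. Non-transverse intersections are critical points of $Z\to B$, so they occur only for a null set of $b$. The fibers of $Z\to X\times X'$ have uniformly bounded volume over the support of $\rho$. Integrate $\rho\,db$ times the two multiplicities over $Z$, once by projecting to $B$ and once by projecting to $X\times X'$. Summing over the pieces gives
\[
\int_B\rho(b)\,\#(\varphi_{b\#}I\cap C)\,db=\int_MI_\rho\wedge C .
\]
The same computation with absolute values is bounded by a constant times $\bM(I)\bM(C)$. This justifies the summation and gives absolute convergence for almost every $b$.

Next, Hamiltonian diffeomorphisms act trivially on $H^*(\cF_p)$. Indeed, if $\iota_V\om=df$, extend $\iota_V$ to a derivation of $\cC$ by $\theta\mapsto-(p+1)f\om^p$. Its commutator with $d$ kills $\theta$ and is the Lie derivative on forms. The claim follows because $g$ commutes with symplectomorphisms.

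Finally, write $C=C_0+\delta C_1$ with $C_0$ a smooth cocycle. A coboundary $dC_1-\psi(C_1)_+$ pairs to zero with a $p$-isotropic cycle whenever one of $C_1$ and the cycle is smooth. Hence
\[
\int_MI_\rho\wedge C=\int_B\rho(b)\Bigl(\int_MI\wedge\varphi_b^*C_0\Bigr)db=\int_B\rho\,db\cdot\int_MI\wedge C_0 .
\]
The last factor is the Calabi--Yau pairing of the two classes, and $\rho$ is arbitrary.
\end{proof}

\subsection{Examples: finite chains do not suffice}\label{sec.examples}
Here a finite chain is a singular chain made of Lipschitz simplices. It is $p$-isotropic if $\psi$ pulls back to zero almost everywhere on each simplex and each of its faces.

\begin{example}[Generic tori]
Let $M=\RR^{2n}/\ZZ^{2n}$, and let $\om$ have constant coefficients that are algebraically independent over $\QQ$. Let $q\le k\le N$. The coefficients of $\psi$ are multiples of Pfaffians, and so are linearly independent over $\QQ$. An integral class $a\in H_k(M)$ with $a\cap[\psi]=0$ is therefore annihilated by every coordinate $q$-form, and so $a=0$. A finite real $p$-isotropic cycle is a real combination of integer cycles made of the same simplices. Hence all such cycles are null-homologous.

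On the other hand, every $p$-isotropic $k$-plane gives a nonzero real class annihilated by $\psi$. So Theorem~\ref{thm.main} for $A=\RR$ and Corollary~\ref{cor.TY} both fail for finite chains.
\end{example}

\begin{example}[A local obstruction]\label{ex.local}
Let $p=0$ and $n\ge3$. Let $T\subset\CC^2\subset\CC^n$ be the product of two circles that enclose areas $1$ and $\sqrt2$. By Theorem~\ref{thm.fill}, $T$ bounds an isotropic integral current.

It bounds no finite isotropic chain. Integration of $\lambda$ is a real $1$-cocycle on the complex of isotropic simplices. Choose $\QQ$-linear maps $f_1,f_2:\RR\to\QQ$ dual to $1,\sqrt2$. Then $(f_1\circ\int\lambda)\cup(f_2\circ\int\lambda)$ is a cocycle with value $\pm1$ on $T$.
\end{example}

\begin{example}[Boundaries of coisotropic cocycles]
Let $C$ be a rectifiable cocycle of $\cF_{p,\cD}^j$, with $j\le N$, whose boundary is rectifiable. Then $dC=\psi C_+$ and $dC_+=0$. The current $C_+$ is obtained from $dC$ by a bundle map. So it is a normal current carried by a rectifiable set whose dimension is $q$ less than its own. Such a current vanishes~\cite[4.1.21]{Fe}, and therefore $dC=0$. The same conclusion holds for a cocycle of $\cF^j_{p,A}$ with integer multiplicities, by the boundary rectifiability theorem~\cite[4.2.16]{Fe}.

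Thus a class outside the image of $H^j(M;\RR)$ in \eqref{eq.gysin} needs a chain with real multiplicities and non-rectifiable boundary. An example is the class $e_{14}$ on the Kodaira--Thurston manifold, which is pictured in~\cite[Section~5.4]{TT} as a Lagrangian with boundary. It is represented by a Lagrangian rectifiable current, by Theorem~\ref{thm.main}, but not by a compact Lagrangian submanifold with boundary.
\end{example}

\section{Appendix: Proof of the rounding lemma}

We prove Lemma~\ref{lem.round}. The method is the scale-by-scale decomposition that gives the logarithmic bound for cycles modulo $\nu$ in~\cite{Y2}, applied here with coefficients in $\RR/\ZZ$.

\begin{proof}
Measure coefficients in $\RR/\ZZ$ by their distance to $0$. For $0\le i\le J$, consider the grid of side $2^i$ in the given cube. In one dimension, there are two chain maps from this grid to the next coarser one: collapse the left halves of all coarse intervals, or collapse the right halves. Taking products gives $2^{2n}$ chain maps $r$. Each is homotopic to the identity through a map that takes a cell of side $2^i$ to a bounded number of such cells of one dimension higher.

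A $d$-cell survives under a fraction $2^{-d}$ of the maps $r$, and then its volume is multiplied by $2^d$. So for every chain $Z$, some $r$ satisfies $\bM(rZ)\le\bM(Z)$.

Let $Z_0$ be the reduction of $Q$ modulo $\ZZ$. It is a cycle, with zero augmentation if $d=0$. Choosing $r$ at each scale, we get cycles $Z_i$ and chains $B_i$ in the grid of side $2^i$ with
\[
\bM(Z_i)\le\bM(Q),\qquad Z_i-Z_{i+1}=\pa B_i,\qquad\bM(B_i)\le c\,2^i\,\bM(Q).
\]
The last grid is a single cube, and its chain contraction gives $Z_J=\pa B_J$ with the same bound.

Lift the coefficients of $B_i$ to $[-\frac12,\frac12]$, cell by cell in the grid of side $2^i$. Call the result $W_i$, and put $W=\sum_iW_i$. Then $Q-\pa W$ vanishes modulo $\ZZ$. We have $\bM(\pa W_i)\le c\,2^{-i}\bM(W_i)\le c\,\bM(Q)$, which gives the first estimate.

The grid of side $2^i$ has at most $c(R/2^i)^{2n}$ cells of dimension $d+1$, each of volume at most $R^{d+1}$. Therefore
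\[
\bM(W_i)\le c\min\bigl\{2^i\,\bM(Q),\ (R/2^i)^{2n}R^{d+1}\bigr\}.
\]
Use the first bound when $2^i\le R^{1-\kappa}$ and the second otherwise. Both sums are geometric, and $2n\kappa=1-\kappa$. This gives the second estimate.
\end{proof}

\end{document}
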